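\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\qed}{\hfill{$\Box$}}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\centerline{\Large\bf The Aztec Diamond Theorem for Pillows}

\vspace{0.85cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We extend the Aztec diamond theorem to the $q$-pillows, for all odd
$q$, by means of resultants of Toeplitz determinants. For $q=3$ we
obtain a trigonometric product formula, which solves Problem 13 of
Propp's list, and we show that no product of this kind exists for
$q\ge 5$. We also prove Propp's conjecture that the number of tilings
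is a square times a linearly recurrent factor, and we extend it to all
odd $q$.

\vspace{0.6cm}
\noindent{\em MSC2020: 05A15, 05B45}

\vspace{0.2cm}
\noindent{\em Keywords:} Aztec diamond, Aztec pillow, domino tiling,
Toeplitz matrix, resultant
\end{abstract}

\section{Introduction}

Fix an odd integer $q=2r+1\ge 1$. The {\em $q$-pillow} of order $n$,
denoted by $P_n$, consists of the unit squares whose lower left corners
$(X,Y)\in\ZZ^2$ satisfy
\[
Y\ge 0,\qquad -n+qY\le X\le n-1-Y,
\]
together with their images under the half-turn about the origin. The
1-pillows are the Aztec diamonds, and the 3-pillows are known as {\em
Aztec pillows}; see Figure \ref{fig:pillow}. All rows have even length,
so a domino tiling $T$ of $P_n$ has an even number $2v(T)$ of vertical
dominoes. Put
\[
a_n(x):=\sum_T x^{v(T)},\qquad a_n:=a_n(1),\qquad a_0(x):=1.
\]
The Aztec diamond theorem of Elkies, Kuperberg, Larsen and Propp
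\cite{EKLP} states that $a_n(x)=(1+x)^{n(n+1)/2}$ when $q=1$. Eu and Fu
\cite{EF} and Brualdi and Kirkland \cite{BK} obtained the case $x=1$
from Hankel determinants of Schr\"oder numbers, and further proofs are
in \cite{BL,FG}. Product formulas are now known for many relatives of
the diamond; see \cite{LN} for a recent example.

\begin{figure}[ht]
\begin{center}
\setlength{\unitlength}{12pt}
\begin{picture}(20,6)
\multiput(2,5)(1,0){2}{\framebox(1,1){}}
\multiput(1,4)(1,0){4}{\framebox(1,1){}}
\multiput(0,3)(1,0){6}{\framebox(1,1){}}
\multiput(0,2)(1,0){6}{\framebox(1,1){}}
\multiput(1,1)(1,0){4}{\framebox(1,1){}}
\multiput(2,0)(1,0){2}{\framebox(1,1){}}
\multiput(16,5)(1,0){2}{\framebox(1,1){}}
\multiput(13,4)(1,0){6}{\framebox(1,1){}}
\multiput(10,3)(1,0){10}{\framebox(1,1){}}
\multiput(10,2)(1,0){10}{\framebox(1,1){}}
\multiput(11,1)(1,0){6}{\framebox(1,1){}}
\multiput(12,0)(1,0){2}{\framebox(1,1){}}
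\end{picture}
\end{center}
\caption{\small the 1-pillow of order 3 and the 3-pillow of order 5}
\label{fig:pillow}
\end{figure}

For $q=3$ we have $\{a_n\}_{n\ge1}=\{2,5,20,117,1024,13357,\dots\}$.
Problem 13 of Propp's list \cite{Propp}, posed in 1996, asks for a
formula for these numbers. Propp also conjectured that $a_n$ is a
perfect square times a number $s_n$ given by
\begin{equation}\label{eqn:propp}
\begin{split}
\sum_{k\ge0}s_{2k+2}\,y^k&=\frac{5+3y+y^2-y^3}{1-2y-2y^2-2y^3+y^4},\\
\sum_{k\ge0}s_{2k+3}\,y^k&=\frac{5+6y+3y^2-2y^3}{1-2y-2y^2-2y^3+y^4}.
\end{split}
\end{equation}
(We use the indexing of \cite[A112835]{OEIS}.) The closest earlier work
is due to Hanusa. He expressed $a_n$ as a determinant of order $n$
\cite{H2} and, in the spirit of Jockusch \cite{J}, showed that it is a
sum of two squares \cite{H3}. He also found numerically that $a_n$ is a
large square times a small number for $q=5,7,9$; see \cite{H1} and
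\cite[A112836--A112844]{OEIS}. To our knowledge, both the problem and
the conjecture have remained open. In this note we settle both, and we
treat all odd $q$.

Our proofs rest on two matrices. Throughout, let
\[
\mu^2=-x,\qquad d:=r+1,\qquad L:=n+r,\qquad
m:=\lfloor L/d\rfloor=\lceil n/d\rceil .
\]
The first matrix is a Toeplitz matrix, with determinant
\[
D_n(t):=\det\,[\,c_{i-j}\,]_{1\le i,j\le L},\quad\mbox{where}\quad
\sum_k c_kg^k=\mu t\,g^{-r}+1+g+\mu t^{-1}g^{r+1}.
\]
The second is the symmetric matrix $A_n$ whose rows and columns are
indexed by the positive integers $c\le L$ with $c\equiv L\pmod 2$, and
whose entries are
\[
A_n(c,c'):=\begin{cases}1&\mbox{if } |c-c'|<q<c+c',\\
0&\mbox{otherwise.}\end{cases}
\]

In Section 2 we show that $a_n(x)a_{n-1}(x)$ is the resultant of
$D_n(t)$ and its reciprocal polynomial. This determines $a_n(x)$ for
every $q$, and for $q=1$ it is the Aztec diamond theorem. In Section 3
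we evaluate the resultant for $q=3$ and obtain
\[
a_n=\prod_{(a,b,c)}\left(2-8\cos\frac{a\pi}{n+3}\cos\frac{b\pi}{n+3}
\cos\frac{c\pi}{n+3}\right),
\]
where $(a,b,c)$ runs over the triples of positive integers with sum
$n+3$, up to cyclic shift. In Section 4 we show that $a_n$ is a square
times $\det(I+A_n^2)$ for every $q$, and we deduce Propp's conjecture.
We end by showing that $q=1$ and $q=3$ are the only cases in which all
the $a_n(x)$ split over cyclotomic fields.

\section{A proof of the resultant formula}

Let $n\ge1$. We give the square with lower left corner $(X,Y)$ the
coordinates
\[
p=X+n-qY,\qquad u=X+n+Y.
\]
The pairs $(p,u)$ that occur are those with $p\equiv u\pmod{2d}$. The
half-turn sends $(p,u)$ to $(2L-p,2n-2-u)$, and
\begin{equation}\label{eqn:pillow}
P_n=\{(p,u):\ 0\le p\le 2L,\ -1\le u\le 2n-1\}.
\end{equation}
The squares with $0\le p\le 2L$ form the {\em strip}. Write $w(j,k)$
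for the {\em white} square $(2j,2k)$ and $b(j,k)$ for the {\em black}
square $(2j-1,2k-1)$. It is always understood that $j\equiv k\pmod d$.
The white and black squares of $P_n$ are
\begin{align*}
W&=\{w(j,k):0\le j\le L,\ 0\le k<n\},\\
B&=\{b(j,k):1\le j\le L,\ 0\le k\le n\}.
\end{align*}
Let $K$ be the adjacency operator from white to black squares of the
strip, with weight 1 for horizontal and $\mu$ for vertical neighbors:
\begin{equation}\label{eqn:K}
Kw(j,k)=b(j,k)+b(j+1,k+1)+\mu\,b(j-r,k+1)+\mu\,b(j+d,k).
\end{equation}
Terms outside the strip are omitted. Submatrices of $K$ are denoted by
$K[\cdot,\cdot]$. Note that every neighbor in the strip of a square of
$W$ lies in $B$.

We use Kasteleyn's theorem \cite{Kas} in the following form (see
\cite{Ken}). If the bipartite adjacency matrix of a simply connected
region has weight 1 on horizontal and $\ii=\sqrt{-1}$ on vertical
pairs, then all tilings contribute the same term to its determinant.
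Since $P_n$ has exactly one tiling by horizontal dominoes, this gives
\begin{equation}\label{eqn:kast}
\det K[B,W]=\pm a_n(x).
\end{equation}

Identify $w(j,k)$ with $z^kw_j$ and $b(j,k)$ with $z^kb_j$. Then $K$ is
multiplication by the matrix $M(z)$, with rows $1,\dots,L$ and columns
$0,\dots,L$, defined by
\[
M(z)w_j=b_j+zb_{j+1}+\mu zb_{j-r}+\mu b_{j+d}.
\]
If we put $t=z^d$ in the Toeplitz matrix and multiply its $(i,j)$-entry
by $z^{i-j}$, we get $M(z)$ without column $0$. So this minor of $M(z)$
equals $D_n(z^d)$. It has degree at most $L$ in $z$, and its matrix is
unitriangular at $z=0$. Hence $D_n(t)$ is a polynomial of degree at
most $m$ with constant term 1, and likewise $D_0(t)=1$. We write
\[
D_n(t)=\prod_{i=1}^m(1-\alpha_it),\qquad
D_n^*(t):=t^mD_n(1/t)=\prod_{i=1}^m(t-\alpha_i).
\]
Reversing the order of the rows and of the columns turns $M(z)$ into
$zM(1/z)$. So the minor of $M(z)$ without column $L$ equals
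$z^LD_n(z^{-d})=z^{\delta}D_n^*(z^d)$, where $\delta:=L-dm$.

We now enlarge the pillow and compute one determinant in two ways. Let
$\nu:=dm+n-1$, and let
\begin{align*}
W'&:=\{w(j,k):1\le j\le L-1,\ n\le k\le\nu\},\\
B'&:=\{b(j,k):1\le j\le L,\ n<k\le\nu\}.
\end{align*}
Put $\widehat K:=K[B\cup B',W\cup W']$.

\begin{pro}\label{pro:first}
The matrix $\widehat K$ is square, and
$\det\widehat K=\pm a_n(x)a_{n-1}(x)$.
\end{pro}

\pf Since $K[B',W]=0$, it suffices by (\ref{eqn:kast}) to show that
$K[B',W']$ is square with determinant $\pm a_{n-1}(x)$. Call $k$ the
{\em level} of $w(j,k)$ and of $b(j,k)$.

Take $k=n,n+1,\dots,dm-1$ in turn. None of these is divisible by $d$,
so $w(j,k)\mapsto b(j+1,k+1)$ is a bijection from level $k$ of $W'$ to
level $k+1$ of $B'$. By (\ref{eqn:K}) the corresponding block of $K$ is
unitriangular. These white squares have no other neighbors left, since
the black squares of level $k$ are either absent or already deleted.
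Hence both levels can be deleted, and the determinant changes at most
in sign.

The squares that remain are those with $1\le p\le 2L-1$ and
$2dm\le u\le 2dm+2n-2$. By (\ref{eqn:pillow}), the translation
$(p,u)\mapsto(p-1,u-2dm-1)$ carries them onto $P_{n-1}$, and
(\ref{eqn:kast}) applies again. \qed

\bigskip
Let $S_n$ be the Sylvester matrix of $D_n$ and $D_n^*$. Its $2m$
columns list the coefficients of $1,t,\dots,t^{2m-1}$ in $t^yD_n(t)$
and $t^yD_n^*(t)$, for $0\le y<m$.

\begin{pro}\label{pro:second}
We have $\det\widehat K=\pm\det S_n$.
\end{pro}

\pf Consider the block of $\widehat K$ formed by the white and black
squares with $1\le j\le L-1$ and $0\le k\le\nu$. By (\ref{eqn:K}) it is
unitriangular in the lexicographic order of $(k,j)$. So
$\det\widehat K$ is, up to sign, the determinant of the Schur
complement of this block. The rows of the complement are indexed by
$b(L,\delta+dy)$ for $0\le y<2m$. Its columns are indexed by $w(0,dy)$
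and $w(L,\delta+dy)$ for $0\le y<m$.

Let $J=\{1,\dots,L-1\}$. The block acts as multiplication by $M_{J,J}$
modulo $z^{\nu+1}$, and $\det M_{J,J}=D_{n-1}(z^d)$ has constant term
1. Thus its inverse is multiplication by the power series matrix
$M_{J,J}^{-1}$. For $j\in\{0,L\}$, the column of $w(j,k)$ in the
complement therefore lists the coefficients of
$z^{\delta},z^{\delta+d},\dots,z^{\nu}$ in
\[
z^k\left(M_{L,j}-M_{L,J}M_{J,J}^{-1}M_{J,j}\right)
=\pm z^k\,\frac{\det M_{J\cup\{L\},\,J\cup\{j\}}}{D_{n-1}(z^d)}.
\]
With $t=z^d$, this series is $\pm z^{\delta}t^yD_n^*(t)/D_{n-1}(t)$ for
$w(0,dy)$, and it is $z^{\delta}t^yD_n(t)/D_{n-1}(t)$ for
$w(L,\delta+dy)$. Multiplication by $D_{n-1}(t)$ modulo $t^{2m}$ is a
unitriangular row operation. It turns the complement into $S_n$, up to
the order and signs of the columns. \qed

\bigskip
Since $D_n^*$ is monic, $\det S_n=\pm\prod_iD_n(\alpha_i)$. None of the
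signs above depends on $\mu$, and $D_n(t)=1$ when $\mu=0$. Thus
Propositions \ref{pro:first} and \ref{pro:second} yield our first
theorem.

\begin{thm}\label{thm:res}{\rm\bf (Resultant formula)}
For every odd $q\ge1$ and every $n\ge1$,
\[
a_n(x)\,a_{n-1}(x)=\prod_{i=1}^m\prod_{j=1}^m(1-\alpha_i\alpha_j),
\quad\mbox{where}\quad D_n(t)=\prod_{i=1}^m(1-\alpha_it).
\]
\end{thm}

For example, if $q=1$ then the Toeplitz matrix is triangular and
$D_n(t)=(1+\mu t)^n$. Hence $a_n(x)a_{n-1}(x)=(1+x)^{n^2}$, which gives
the Aztec diamond theorem. If $q=5$, $n=4$ and $\mu=\ii$, then
$D_4(t)=1+13\ii t-t^2$, and the product is $676=52\cdot13=a_4a_3$.

\bigskip
\noindent{\bf Remark:} As in \cite{EF}, the count comes from a
determinant identity between consecutive orders. Resultants were used
for domino tilings of rectangles by Strehl \cite{Str}.

\section{A proof of the product formula}

In this section $q=3$, so $L=n+1$ and $m=\lfloor L/2\rfloor$. The
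Toeplitz matrix has only one nonzero diagonal above the main one.
Expanding along the first column gives
$D_n=D_{n-1}-\mu tD_{n-2}+\mu^3tD_{n-3}$, with $D_0=D_{-1}=1$ and
$D_{-2}=0$. Hence
\begin{equation}\label{eqn:gf}
D_n(t)=[y^L]\ \frac1{1-y+\mu t\,y^2-\mu^3t\,y^3}.
\end{equation}

For $N\ge3$, let $\mathcal T_N$ be the set of triangles
$\Delta=\{\zeta_1,\zeta_2,\zeta_3\}$ of distinct $N$-th roots of unity,
taken up to rotation. The number
$\chi(\Delta):=|\zeta_1+\zeta_2+\zeta_3|$ vanishes only when $\Delta$ is
equilateral. Define
\[
\Pi_N(x):=\prod_{\Delta\in\mathcal T_N}\left(1+\chi(\Delta)^2x\right).
\]
The three arcs cut out by $\Delta$ identify it with a triple $(a,b,c)$
of positive integers with sum $N$, up to cyclic shift. There are
$\binom{N-1}2$ such triples, and the shifts act freely except on
$a=b=c$. So $\deg\Pi_N=\lfloor(N-1)(N-2)/6\rfloor$, where the floor
removes $1/3$ if $3\mid N$ and nothing otherwise. It follows that
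\begin{equation}\label{eqn:deg}
\deg\left(\Pi_{n+3}\Pi_{n+2}\right)=\lfloor L^2/3\rfloor.
\end{equation}

We find the zeros of the resultant and then show that there are no
others. The first step uses a property of roots of unity that is
familiar from the quantum cohomology of Grassmannians \cite{Rie}.

\begin{pro}\label{pro:divide}
For $n\ge1$, the polynomial $\Pi_{n+3}(x)\Pi_{n+2}(x)$ divides
$a_n(x)a_{n-1}(x)$.
\end{pro}

\pf Let $N\in\{n+2,n+3\}$, and let $\Delta\in\mathcal T_N$ have
$\chi=\chi(\Delta)\ne0$. Put $g_i=\zeta_i/(\zeta_1+\zeta_2+\zeta_3)$,
and let $e_1,e_2,e_3$ be the elementary symmetric functions of the
$g_i$. Since $1/\zeta_i=\bar\zeta_i$, we have
\[
e_1=1,\qquad e_2=\chi^2e_3,\qquad |e_2|=1/\chi.
\]
Choose either sign in $\mu_0=\pm1/\chi$, and put $t_0=e_2/\mu_0$. Then
$|t_0|=1$ and
\[
1-y+\mu_0t_0y^2-\mu_0^3t_0y^3=(1-g_1y)(1-g_2y)(1-g_3y).
\]
The $g_i$ are distinct and have the same $N$-th power. So the
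reciprocal of this cubic is a polynomial of degree $N-3$ divided by
$1-g_1^Ny^N$, and its coefficients of $y^{N-2}$ and $y^{N-1}$ vanish.
As $L\in\{N-2,N-1\}$, (\ref{eqn:gf}) shows that $D_n(t_0)=0$ at
$\mu=\mu_0$. Since $\mu_0$ is real and $\bar t_0=1/t_0$, also
$D_n^*(t_0)=0$.

The pair $(\mu_0,t_0)$ determines $\{g_1,g_2,g_3\}$, and hence the
triangle up to rotation. It also determines $N$, since $n+2$ and $n+3$
are coprime. So if $k$ triangles of
$\mathcal T_{n+2}\cup\mathcal T_{n+3}$ share the value $\chi$, then
$D_n$ and $D_n^*$ have $k$ distinct common zeros $t_0$ at $\mu=\mu_0$.
In particular $k\le m$. The $k$ row vectors $(1,t_0,\dots,t_0^{2m-1})$
are independent and annihilate $S_n$ at $\mu=\mu_0$. Therefore
$(\mu-\mu_0)^k$ divides $\det S_n$. Using both signs, we see that
$(1+\chi^2x)^k$ divides $\det S_n=\pm a_n(x)a_{n-1}(x)$. \qed

\begin{pro}\label{pro:degree}
For $n\ge1$, the degree of $a_n(x)a_{n-1}(x)$ is at most $L^2/3$.
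\end{pro}

\pf By (\ref{eqn:gf}), $D_n$ is a combination of the monomials
$(\mu t)^{k-j}(\mu^3t)^j$ with $0\le j\le k$ and $2k+j\le L$. So the
coefficient of $t^k$, if it is nonzero, has degree in $\mu$ at most
\[
\min(3k,\,2L-3k)=L-3|k-L/3|.
\]
Number the rows of $S_n$ by $i=0,\dots,2m-1$. In the column of
$t^yD_n$, row $i$ holds the coefficient with $k=i-y$. In the column of
$t^{m-1-y}D_n^*$, it holds the one with $k=(2m-1-i)-y$. In both cases
the triangle inequality gives
\[
|k-L/3|\ge|i+\tfrac12-m|-|y+\tfrac12-\gamma|,\qquad \gamma:=m-L/3 .
\]
We have $\sum_i|i+\frac12-m|=m^2$. Since $0\le\gamma\le m$, convexity
gives
\[
2\sum_{y=0}^{m-1}|y+\tfrac12-\gamma|\le2\int_0^m|s-\gamma|\,ds
=\gamma^2+L^2/9.
\]
Hence each term of $\det S_n$ has degree in $\mu$ at most
$2mL-3m^2+3\gamma^2+L^2/3=2L^2/3$. As $x=-\mu^2$, the assertion
follows. \qed

\bigskip
By (\ref{eqn:deg}) and Propositions \ref{pro:divide} and
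\ref{pro:degree}, we have $a_n(x)a_{n-1}(x)=\Pi_{n+3}(x)\Pi_{n+2}(x)$,
since both sides have constant term 1. As $a_0(x)=\Pi_3(x)=1$,
induction gives $a_n(x)=\Pi_{n+3}(x)$. A triangle with angles
$\phi_1,\phi_2,\phi_3$ has
$\chi^2=3+2\sum\cos2\phi_i=1-8\prod\cos\phi_i$. We have thus solved
Propp's problem.

\begin{thm}\label{thm:product}{\rm\bf (Aztec pillow theorem)}
For the Aztec pillow of order $n$,
\[
a_n(x)=\prod_{(a,b,c)}\left(1+x-8x\cos\frac{a\pi}{n+3}
\cos\frac{b\pi}{n+3}\cos\frac{c\pi}{n+3}\right),
\]
where $(a,b,c)$ runs over the triples of positive integers with sum
$n+3$, up to cyclic shift.
\end{thm}

For example, if $n=3$ then the triples are $(1,1,4)$, $(1,2,3)$,
$(1,3,2)$ and $(2,2,2)$. So $a_3(x)=(1+4x)(1+x)^2$ and $a_3=20$.

\begin{cor}
Let $\kappa$ be the mean of $\log(1+|1+\alpha+\beta|^2)$ over the torus
$|\alpha|=|\beta|=1$. For $q=3$ and $n\to\infty$,
\[
a_n\sim10^{1/3}\,(3+\sqrt5)^{-(n+3)/2}\,e^{\kappa(n+3)^2/6}.
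\]
\end{cor}

\pf Let $N=n+3$, and multiply $1+|1+\alpha+\beta|^2$ over all pairs of
$N$-th roots of unity. The logarithm of this function is real analytic
on the torus, so its Riemann sums converge exponentially fast. Hence
the product is asymptotic to $e^{\kappa N^2}$.

The pairs with $1,\alpha,\beta$ distinct contribute $a_n^6$. Each of
the lines $\alpha=1$, $\beta=1$, $\alpha=\beta$ contributes
$\prod_\alpha(6+2\alpha+2/\alpha)\sim(3+\sqrt5)^N$. These lines meet
only at $(1,1)$, where the factor is 10. Thus
$a_n^6(3+\sqrt5)^{3N}/100\sim e^{\kappa N^2}$. \qed

\bigskip
\noindent{\bf Remark:} The constant $\kappa$ is the Mahler measure of
$(1+\alpha)(1+\beta)(\alpha+\beta)+2\alpha\beta$, a member of the
family studied by Rogers and Zudilin \cite{RZ}. So $e^{\kappa/6}$ is
the limit $1.2211384\dots$ of $a_n^{1/n^2}$ that Kotesovec found
numerically \cite[A112833]{OEIS}.

\section{A proof of Propp's conjecture}

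We return to an arbitrary odd $q$. Put
\[
s_n(x):=\det(I+xA_n^2),\qquad s_n:=s_n(1),\qquad
[c]:=\frac{Z^c-Z^{-c}}{Z-Z^{-1}}.
\]
The matrix $A_n$ arises from the Clebsch--Gordan rule
\begin{equation}\label{eqn:CG}
[q]\,[c]=\sum_{c'}[c'],
\end{equation}
where $c\ge1$ and the sum is over the $c'\equiv c\pmod2$ with
$|c-c'|<q<c+c'$. As in \cite{J,H3}, we first split the determinant by
the half-turn. The square factor then comes from the translation of the
strip.

\begin{pro}\label{pro:square}
For $n\ge1$, there is a polynomial $\ell_n(x)\in\ZZ[x]$ such that
$a_n(x)=s_n(x)\,\ell_n(x)^2$.
\end{pro}

\pf Let $\mathcal F$ be the space of finite complex combinations of
squares of the strip. We use five operators on $\mathcal F$: the
horizontal and vertical adjacency operators $H$ and $V$, the half-turn
$\rho$, the translation $\tau:(X,Y)\mapsto(X+q,Y+1)$, and
multiplication $\theta$ by $(-1)^Y$. Both $H$ and $V$ commute with
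$\rho$ and $\tau$, and $\rho\tau=\tau^{-1}\rho$. The operator $\theta$
commutes with $H$ and anticommutes with $V$, $\rho$ and $\tau$.

Both $H$ and $V$ map $\CC^W$ to $\CC^B$, and $H$ does so with
determinant $\pm1$. Hence $C:=H^{-1}V$ is an integer matrix acting on
$\CC^W$, and $a_n(x)=\det(I+\mu C)$ by (\ref{eqn:kast}). The two
eigenspaces of $\rho$ in $\CC^W$ are preserved by $C$. They are
interchanged by $\theta$, which anticommutes with $C$. Thus
\begin{equation}\label{eqn:split}
a_n(x)=\det(I+\mu C|_E)\,\det(I-\mu C|_E),
\end{equation}
where $E:=\{f\in\CC^W:\rho f=(-1)^{L+1}f\}$.

Let $\pi$ be the linear map that sends the square $(p,u)$ to
$(\ii Z)^{p-L}$, and let $E_0:=E\cap\ker\pi$. For a Laurent polynomial
$g$, let $\langle g\rangle$ be its part with exponents in $[-L,L]$.
Horizontal and vertical steps change $p$ by $\pm1$ and $\pm q$, so
\[
\pi Hf=\ii\,\langle(Z-Z^{-1})\,\pi f\rangle,\qquad
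\pi Vf=\ii^q\langle(Z^q-Z^{-q})\,\pi f\rangle .
\]
For $f\in E$, the polynomial $\pi f$ changes sign under $Z\mapsto1/Z$,
and all its exponents are congruent to $L$ modulo 2. In particular,
truncating $[q]\pi f$ only drops exponents of absolute value at least
$L+2$. So the equation $HCf=Vf$ gives
\[
\langle(Z-Z^{-1})\,g\rangle=0,\quad\mbox{where}\quad
g=\pi Cf-(-1)^r\langle[q]\,\pi f\rangle .
\]
This forces $g$ to be a multiple of $Z^L+Z^{L-2}+\dots+Z^{-L}$. But $g$
changes sign under $Z\mapsto1/Z$, so $g=0$. Therefore $C$ preserves
$E_0$, and it acts on $E/E_0\cong\pi(E)$ as multiplication by
$(-1)^r[q]$ followed by truncation.

The set $W$ contains a square $w(j,k)$ for every $j\in[0,L]$ except
those with $n\le j\le r$. So $\pi(E)$ has the basis $Z^c-Z^{-c}$, where
$c$ runs over the indices of $A_n$ with $c>r-n$. Any other rows and
columns of $A_n$ are zero, because $c\le r-n$ implies $c+c'<q$. By
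(\ref{eqn:CG}), we conclude that
\begin{equation}\label{eqn:quot}
\det(I+\mu C|_E)=\det\bigl(I+(-1)^r\mu A_n\bigr)\,\det(I+\mu C|_{E_0}).
\end{equation}

We claim that the last factor is even in $\mu$. The map $1-\tau$ is
injective on $\mathcal F$, so we may define an involution $\theta'$ of
$(1-\tau)\mathcal F$ by
\[
\theta'(1-\tau)f:=(1-\tau)\theta f.
\]
It commutes with $H$ and anticommutes with $V$. Unlike $\theta$, it
{\em commutes} with $\rho$, because
$\rho(1-\tau)=-(1-\tau)\tau^{-1}\rho$ and $\theta$ commutes with
$\tau^{-1}\rho$. By (\ref{eqn:pillow}), the squares of $W$ with a given
value of $p$ are consecutive in a $\tau$-orbit. Hence
\[
\CC^W\cap\ker\pi=(1-\tau)\,\CC^{W\cap\tau^{-1}W},
\]
and $\theta'$ preserves this space. It therefore preserves $E_0$. For
$f\in E_0$ we have $H\theta'Cf=\theta'Vf=-V\theta'f$, that is,
$\theta'Cf=-C\theta'f$. So $C|_{E_0}$ is similar to its negative, which
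proves the claim.

Write $\det(I+\mu C|_{E_0})=\ell_n(x)$. Its coefficients are rational,
since $E_0$ is defined over $\QQ$. They are algebraic integers, since
the eigenvalues of $C$ are. The assertion now follows from
(\ref{eqn:split}) and (\ref{eqn:quot}). \qed

\bigskip
For example, if $q=5$ and $n=5$, then the indices are $1,3,5,7$ and
\[
A_5=\left[\begin{array}{cccc}
0&0&1&0\\0&1&1&1\\1&1&1&1\\0&1&1&1
\end{array}\right].
\]
We get $s_5=29$, in agreement with Hanusa's value
$a_5=261=29\cdot3^2$.

Now let $q\ge3$. Let $Q(y)\in\ZZ[y]$ be the monic polynomial of degree
$r$ with $Q(Z^2+Z^{-2})=[q]$. The zeros of $Q$ are real, and hence so
are those of $Q'$. Thus the zeros $y_1,\dots,y_r$ of $Q+\ii$ are
non-real and distinct. Put $y_{r+j}=\bar y_j$, write
$y_j=\xi_j+\xi_j^{-1}$ with $|\xi_j|>1$, and define
\[
R_q(y):=\prod_{\varepsilon\in\{\pm1\}^{2r}}
\left(1-\xi_1^{\varepsilon_1}\cdots\xi_{2r}^{\varepsilon_{2r}}\,y\right).
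\]
The coefficients of $R_q$ are symmetric integer polynomials in the
zeros $y_1,\dots,y_{2r}$ of $Q^2+1$. So they are integers.

\begin{pro}\label{pro:rec}
For $q\ge3$, the sequences $\{s_{2k}\}_{k\ge1}$ and
$\{s_{2k-1}\}_{k\ge1}$ satisfy the linear recurrence of order $2^{q-1}$
whose coefficients are those of $R_q$. Moreover,
$s_{n+2}/s_n\to|\xi_1\cdots\xi_r|^2$.
\end{pro}

\pf The argument is that of Christoffel's formula for orthogonal
polynomials. Fix the parity of $n$, and let $e\in\{1,2\}$ be congruent
to $L$ modulo 2. The order of $A_n$ is $h=\lceil L/2\rceil$. The
quotient $U_k=[e+2k]/[e]$ is a monic polynomial of degree $k$ in
$y=Z^2+Z^{-2}$, and
\begin{equation}\label{eqn:U}
U_k(\xi+\xi^{-1})=\frac{\xi^{k+e}-\xi^{-k}}{\xi^e-1}.
\end{equation}
Let $G=Q+\ii$. By (\ref{eqn:CG}), the family
\[
GU_0,\dots,GU_{h-1},U_h,\dots,U_{h+r-1}
\]
has determinant $\det(A_n+\ii I)$ in the basis $U_0,\dots,U_{h+r-1}$.
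We compute it instead in the basis
$1,y,\dots,y^{r-1},GU_0,\dots,GU_{h-1}$, which differs from the first
by a unitriangular matrix. Up to sign we get the determinant of the
remainders of $U_h,\dots,U_{h+r-1}$ modulo $G$. Evaluating these at the
zeros of $G$ gives
\begin{equation}\label{eqn:s}
s_n=|\det(A_n+\ii I)|^2=
\left|\frac{\det[U_{h+k-1}(y_j)]_{1\le j,k\le r}}
{\prod_{1\le j<k\le r}(y_k-y_j)}\right|^2 .
\end{equation}

By (\ref{eqn:U}) and linearity in the rows, the numerator is a
combination of the $h$-th powers of the numbers
$\xi_1^{\pm1}\cdots\xi_r^{\pm1}$, with coefficients independent of $h$.
Multiplying by the complex conjugate, we obtain the recurrence. The
coefficient of the dominant power $(\xi_1\cdots\xi_r)^h$ is a nonzero
multiple of $\prod_{j<k\le r}(\xi_k-\xi_j)$, which is not zero. This
gives the limit. \qed

\bigskip
For $q=3$ we have $Q=y+1$ and $y_1,y_2=-1\mp\ii$. Hence
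\[
R_3(y)=1-y_1y_2(y+y^3)+(y_1^2+y_2^2-2)y^2+y^4=1-2y-2y^2-2y^3+y^4 .
\]
By (\ref{eqn:s}) we have $s_n=|U_h(-1-\ii)|^2$. This equals
$5,13,37,109$ for $n=2,4,6,8$, and $5,16,45,130$ for $n=3,5,7,9$. These
values give the two numerators in (\ref{eqn:propp}). Thus Propositions
\ref{pro:square} and \ref{pro:rec} prove the following.

\begin{thm}\label{thm:propp}{\rm\bf (Propp's conjecture, for all
$q$-pillows)} For every odd $q\ge3$ and every $n\ge1$, the number of
domino tilings of the $q$-pillow of order $n$ is a perfect square times
$s_n=\det(I+A_n^2)$. Along each parity of $n$, the numbers $s_n$ have a
rational generating function with denominator $R_q$. For $q=3$ they are
given by (\ref{eqn:propp}).
\end{thm}

It is natural to ask for a product like that of Theorem
\ref{thm:product} when $q\ge5$. The factor $s_n(x)$ shows that there is
none.

\begin{pro}\label{pro:none}
For every odd $q\ge5$, there is an $n$ such that some zero of $a_n(x)$
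lies in no cyclotomic field.
\end{pro}

\pf By Proposition \ref{pro:square}, $-1/\lambda^2$ is a zero of
$a_n(x)$ for each nonzero eigenvalue $\lambda$ of $A_n$. For
$(q,n)=(5,5)$ and $(7,6)$, the characteristic polynomials of $A_n$ are
\[
\lambda(\lambda^3-3\lambda^2-\lambda+2)\quad\mbox{and}\quad
\lambda(\lambda+1)(\lambda^3-4\lambda^2+2).
\]
The two cubics are irreducible, with non-square discriminants $229$ and
$404$. For a zero $\lambda$ of either, the field
$\QQ(\lambda^2)=\QQ(\lambda)$ is not Galois over $\QQ$. So it lies in
no cyclotomic field.

Now let $r\ge4$ and $n=r+2$. Let $\Gamma_k$ be the 0-1 matrix of order
$k$ with ones at the positions $i+j>k$, and let
$\beta_k(\mu)=\det(I+\mu\Gamma_k)$, with $\beta_0=1$. The cofactor of
the last diagonal entry $1+\mu$ is $\beta_{k-2}(\mu)$. If that entry is
replaced by $\mu$, then subtracting the last row from the others gives
the determinant $\mu\beta_{k-1}(-\mu)$. Hence
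$\beta_k(\mu)=\beta_{k-2}(\mu)+\mu\beta_{k-1}(-\mu)$. So the
polynomials $f_k(y):=(-1)^{k(k+1)/2}\beta_k((-1)^ky)$ satisfy
\[
f_0=1,\qquad f_1=y-1,\qquad f_k=yf_{k-1}-f_{k-2}.
\]
By induction, $f_k(z+z^{-1})=z^{-k}(z^{2k+1}+1)/(z+1)$. Thus $f_k$ has
all its zeros in $(-2,2)$, and it has distinct zeros modulo 2.
Induction also gives
\begin{gather}
f_k^2-yf_kf_{k-1}+f_{k-1}^2=2-y,\label{eqn:inv1}\\
f_k(y)f_{k-1}(-y)+f_k(-y)f_{k-1}(y)=\pm2.\label{eqn:inv2}
\end{gather}

The matrix $A_{r+2}$ is $\Gamma_r$ with its last row and column
repeated. It has the same nonzero eigenvalues as $\Gamma_r$ with its
last column doubled, so $\det(I+\mu A_{r+2})=2\beta_r-\beta_{r-2}$.
With $\mu=(-1)^ry$, this is, up to sign,
\[
F(y):=2f_r+f_{r-2}=2yf_{r-1}-f_{r-2}.
\]
The zeros of $F$ are real because $A_{r+2}$ is symmetric. They lie in
$[-2,2]$ because $f_r$ and $f_{r-2}$ have the same sign elsewhere. By
(\ref{eqn:inv2}) with $k=r-1$, the polynomials $F(y)$ and $F(-y)$ have
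no common zero. Separating the even and odd parts of $F$, we see that
$\eta\in\QQ(\eta^2)$ for each zero $\eta$ of $F$. It therefore suffices
to find a zero of $F$ that lies in no cyclotomic field.

Embed $\overline\QQ$ in $\overline\QQ_2$, and let $\ord$ be the
valuation with $\ord2=1$. The polynomial $F$ has leading coefficient 2
and constant term $\pm1$, and $F\equiv f_{r-2}\pmod2$. By Hensel's
lemma, $r-2$ of its zeros lie in an unramified extension of $\QQ_2$. By
the Newton polygon, the other two, $\eta$ and $\eta'$, have valuation
$-1/2$.

Suppose that $\eta$ lies in a cyclotomic field. Then every conjugate of
$\eta$ generates $\QQ(\eta)$, so none lies in an unramified extension
of $\QQ_2$. The conjugates are therefore exactly $\eta$ and $\eta'$. By
Gauss's lemma, $\eta\eta'=\pm1/2$ and $\eta+\eta'\in\frac12\ZZ$. Hence
\[
\Lambda:=(1+2\eta^2)(1+2\eta'^2)=2+2\eta^2+2\eta'^2
\]
belongs to $\ZZ[1/2]$, and $0<\Lambda\le18$. On the other hand,
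(\ref{eqn:inv1}) and $F(\eta)=0$ give
\[
f_{r-1}(\eta)^2(1+2\eta^2)=2-\eta.
\]
As $f_{r-1}$ is monic, $\ord f_{r-1}(\eta)=-(r-1)/2$. So
$\ord(1+2\eta^2)=r-3/2$, and the same holds for $\eta'$. Thus
$\ord\Lambda=2r-3\ge5$, and $\Lambda$ is a positive multiple of 32.
This is a contradiction. \qed

\bigskip
Together with Theorems \ref{thm:res} and \ref{thm:product}, this
singles out the Aztec diamonds and the Aztec pillows.

\begin{cor}
Let $q\ge1$ be odd. Every polynomial $a_n(x)$, $n\ge1$, splits into
linear factors over a cyclotomic field if and only if $q=1$ or $q=3$.
\end{cor}

\end{document}
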